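# Strong vertices of doubly heavy spin-3/2–spin-1/2 baryons with light mesons beyond the heavy-quark limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the vertices of doubly heavy spin-3/2 and spin-1/2 baryons with light pseudoscalar and vector mesons through first order in $1/m_Q$, entirely in terms of heavy-meson couplings. For identical heavy quarks, the correction to the pion coupling and to the magnetic $\rho$ coupling is one half of the corresponding meson correction. We also give the relations for $K$, $K^*$ and unequal heavy quarks, without expanding in the strange-quark mass. The measured $D^*$ width and the static coupling from lattice QCD give $g(\Xi_{cc}^*\Xi_{cc}\pi^\pm)=4.7\pm0.4\ \mathrm{GeV}^{-1}$, about an order of magnitude above the existing light-cone sum rule value.

## I. INTRODUCTION

Baryons with two heavy quarks are now accessible to experiment. The LHCb Collaboration established the $\Xi_{cc}^{++}$ in 2017 [1] and reported further doubly charmed states in 2026 (see [2]). Each spin-1/2 ground state should have a spin-3/2 partner close to it in mass.

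The couplings between these partners and the light mesons control chiral loops, meson-exchange forces and rescattering in weak decays. The expected splittings are too small to allow the corresponding strong decays, so the couplings have to be calculated.

Aliev and Şimşek obtained them from light-cone sum rules (LCSR) at leading order in $\alpha_s$ [3], and the calculation was extended to $\omega$ and $\phi$ in [4]. A model-independent alternative is the heavy diquark–antiquark symmetry of Savage and Wise [5]. Hu and Mehen used it to identify the baryon and heavy-meson axial couplings at $m_Q\to\infty$ [6], and recent applications remain at this order [2]. Corrections to the symmetry have been studied for masses and hyperfine splittings [7–10], but to our knowledge not for these vertices. They are a priori of order $\Lambda_{\rm QCD}/m_c$, about one third for charm. Already for mesons they involve two constants [11, 12], which the $D^*$ width cannot separate.

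We show that the baryon transition depends on the same combination of these two constants as the meson transition. For the $\pi$ and $\rho$ this gives

$$
G_{QQ}=\tfrac12\,(G_\infty+G_Q).
$$

Here $G_{QQ}$ is the reduced $\Xi_{QQ}^*\Xi_{QQ}$ coupling, $G_Q$ is the reduced $H^*H$ coupling of the mesons containing the same heavy quark, and $G_\infty$ is their static limit. The first-order correction is thus fixed without a new parameter.

Sec. II contains the derivation of this relation and its extensions. Numerical values are given in Sec. III and our conclusions in Sec. IV. Appendix A checks the result against a pion loop.

## II. HEAVY-QUARK EXPANSION FOR THE SPIN-3/2–SPIN-1/2 DOUBLY HEAVY BARYONS WITH LIGHT MESONS

We use the baryon couplings of Refs. [3, 13]:

$$
\langle \mathcal P(q)B^*(p_2)|B(p_1)\rangle=g\,\bar u_\alpha(p_2)u(p_1)\,q^\alpha, \tag{1}
$$

$$
\begin{aligned}
\langle V(q)B^*(p_2)|B(p_1)\rangle=\bar u_\alpha(p_2)\big[\,&g_1(q^\alpha\gamma\!\cdot\!\varepsilon-\varepsilon^\alpha\gamma\!\cdot\! q)-g_2(P\!\cdot\!\varepsilon\,q^\alpha-P\!\cdot\! q\,\varepsilon^\alpha)\\
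&+g_3(q\!\cdot\!\varepsilon\,q^\alpha-q^2\varepsilon^\alpha)\big]\gamma_5u(p_1),
\end{aligned} \tag{2}
$$

where $q=p_1-p_2$, $P=(p_1+p_2)/2$ and $q\cdot\varepsilon=0$. For the mesons $H,H^*=\bar Qq$, with $e$ the polarization of $H^*$, we write

$$
\langle\mathcal PH^*|H\rangle=g_{H^*H\mathcal P}\;e^*\!\cdot q,\qquad
\langle VH^*|H\rangle=g_{H^*HV}\,\epsilon_{\mu\nu\rho\sigma}\varepsilon^\mu q^\nu e^{*\rho}P^\sigma . \tag{3}
$$

*Reduction to spin operators.* Let $M$ and $M^*$ be the masses of the hadrons of lower and higher spin, $\bar M$ their mean, and $\zeta=1+(M-M^*)/2\bar M$. We work in the frame $\mathbf p_1=-\mathbf p_2=\mathbf q/2$ and divide all amplitudes by $2\sqrt{MM^*}$. Up to terms of relative order $1/\bar M^2$, the Dirac bilinears are

$$
1\to1,\qquad \gamma_5\to\frac{\hat{\boldsymbol\sigma}\cdot\mathbf q}{2\bar M},\qquad \gamma\!\cdot\! a\,\gamma_5\to-\hat{\boldsymbol\sigma}\cdot\mathbf a ,
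$$

and the vector index of the Rarita–Schwinger spinor gives

$$
q^\alpha\to-\zeta\,\mathbf S\cdot\mathbf q,\qquad
\varepsilon^\alpha\to-\mathbf S\cdot\boldsymbol\varepsilon-\varepsilon_0\frac{\mathbf S\cdot\mathbf q}{2\bar M}.
$$

Here $\hat{\boldsymbol\sigma}$ acts on the spin-1/2 baryon. The transition spin $\mathbf S$ has $\langle\frac32,\frac12|S_z|\frac12,\frac12\rangle=\sqrt{2/3}$ and obeys $\mathbf S\cdot\hat{\boldsymbol\sigma}=0$, which implies $\mathbf S\times\hat{\boldsymbol\sigma}=-i\mathbf S$.

Define $\mathbf w=-\mathbf q$ for a pseudoscalar and $\mathbf w=-i\,\mathbf q\times\boldsymbol\varepsilon$ for a vector meson. Eq. (1) becomes $\zeta g\,\mathbf S\cdot\mathbf w$, and Eq. (2) becomes

$$
g_M\,\mathbf S\cdot\mathbf w+S^i\hat\sigma^j\left[g_E\,(q^i\varepsilon^j+\varepsilon^iq^j)+g_C\,\varepsilon_0q^iq^j\right], \tag{4}
$$

with the dipole and quadrupole couplings

$$
g_M=\zeta g_1-g_E,\qquad g_E=\frac{m_V^2\,g_3}{4\bar M}-\frac{q_0\,g_C}{2},\qquad g_C=\frac12\Big(g_2-\frac{g_1}{\bar M}\Big). \tag{5}
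$$

In both the mesons and the baryons the light cloud has spin 1/2, with Pauli matrices $\boldsymbol\sigma$. We define the reduced coupling $G$ by writing the dipole part of a transition as the matrix element of $G\,\boldsymbol\sigma\cdot\mathbf w$. For mesons, $\langle1,0|\sigma_z|0,0\rangle=1$. For baryons with heavy spin 1,

$$
|\tfrac32,\tfrac12\rangle=\sqrt{\tfrac23}\,|0\uparrow\rangle+\sqrt{\tfrac13}\,|1\downarrow\rangle,\qquad
|\tfrac12,\tfrac12\rangle=\sqrt{\tfrac13}\,|0\uparrow\rangle-\sqrt{\tfrac23}\,|1\downarrow\rangle ,
$$

so the transition block of $\boldsymbol\sigma$ is $(2/\sqrt3)\,\mathbf S$. Apart from overall phases, therefore,

$$
\begin{aligned}
\mathcal P:&\quad G_{QQ'}=\frac{\sqrt3}{2}\,\zeta g, &\quad G_Q&=\frac{\zeta\,g_{H^*H\mathcal P}}{2\sqrt{MM^*}},\\
V:&\quad G_{QQ'}=\frac{\sqrt3}{2}\,g_M, &\quad G_Q&=\frac12\,g_{H^*HV}.
\end{aligned} \tag{6}
$$

*The Hamiltonian.* At order $1/m_Q$, each heavy quark contributes its kinetic energy and the chromomagnetic term $-C_Q\,\boldsymbol\sigma_Q\cdot g_s\mathbf B^aT_Q^a/2m_Q$. The Wilson coefficient $C_Q$ does not depend on the hadron.

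For large masses the two quarks form a compact $S$-wave color antitriplet, and the soft fields can be expanded about its center of mass [5, 7, 8]. The antitriplet is odd under exchange of the two colors, so $T_Q^a$ and $T_{Q'}^a$ have equal projections on it. Their sum is the antitriplet generator $\bar T^a$, so each equals $\bar T^a/2$. Mesons and baryons are then described by one Hamiltonian,

$$
H=H_0+H_1,\qquad H_1=\frac{K}{m_h}+\boldsymbol\mu\cdot\boldsymbol{\mathcal B},\qquad K=-\tfrac12\mathbf D^2,\qquad \boldsymbol{\mathcal B}=-\tfrac12g_s\mathbf B^a\bar T^a, \tag{7}
$$

where $H_0$ describes light quarks and gluons around a static antitriplet. Only $m_h$ and $\boldsymbol\mu$ differ:

$$
\begin{aligned}
\bar Qq:&\quad m_h=m_Q, &\quad \boldsymbol\mu&=\frac{C_Q\boldsymbol\sigma_Q}{m_Q},\\
QQ'q:&\quad m_h=m_Q+m_{Q'}, &\quad \boldsymbol\mu&=\frac{C_Q\boldsymbol\sigma_Q}{2m_Q}+\frac{C_{Q'}\boldsymbol\sigma_{Q'}}{2m_{Q'}} .
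\end{aligned} \tag{8}
$$

This is the Hamiltonian behind the known relation $\Delta_B=\frac34\Delta_H$ between the baryon and meson hyperfine splittings [7, 8]. It omits two kinds of terms:

1. Binding changes $m_h$ and $\boldsymbol\mu$ by relative $O(\alpha_s^2)$. For $\boldsymbol\mu$ the effect is about 3% for $cc$ and 1.4% for $bb$ [9].
2. Higher multipoles and the $1/m_Q^2$ Lagrangian give effects of order $\Lambda_{\rm QCD}^2\langle r^2\rangle$ and $\Lambda_{\rm QCD}^2/m_Q^2$, where $r\sim1/(m_Q\alpha_s)$ is the heavy-quark separation. Nothing is linear in $r$, because the dipole operator changes the parity of the diquark.

Below, "through first order" means up to these terms.

*The vertex.* The couplings are residues at the meson pole of the form factors of $\mathcal O=\bar q_fi\gamma_5q_i$ or $\mathcal O=\varepsilon_\mu\bar q_f\gamma^\mu q_i$, where $i$ and $f$ label the initial and final light flavors. These operators are flavor nonsinglets. Corrections to them that contain heavy fields therefore have dimension at least six and can be dropped. Perturbation theory gives

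$$
\mathcal V=\langle f|\,\mathcal O+\mathcal O\,R_i\,H_1+H_1\,R_f\,\mathcal O\,|i\rangle,\qquad R_i=\frac{1-\Pi_i}{E_i-H_0}, \tag{9}
$$

where $\Pi_i$ projects on the static ground multiplet with flavor $i$.

Neither $H_0$ nor $\mathcal O$ acts on the heavy spins, so $\boldsymbol\mu$ can be taken out of the matrix element:

$$
\mathcal V=\mathcal V_0+\frac{\mathcal V_K}{m_h}+\mu^j\,\mathcal V^j_{\mathcal B}. \tag{10}
$$

The $2\times2$ matrices $\mathcal V_0$, $\mathcal V_K$ and $\mathcal V_{\mathcal B}^j$ act on the light spin and are common to mesons and baryons.

Eq. (9) is an expansion at fixed $\mathbf q$. To expand at fixed $q^2$, we substitute $\mathbf q^2=q_0^2-q^2$. The first-order shift of $q_0$ then adds a derivative of $\mathcal V_0$, multiplied by $\Pi_iH_1\Pi_i$ on the right and by $-\Pi_fH_1\Pi_f$ on the left. This term again has the form (10). The linear relations derived below thus hold at each $q^2$, and by analytic continuation for the residues.

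The spin operators allowed by Eq. (10) are all even under parity. They are the scalars $1$ and $\boldsymbol\mu\cdot\boldsymbol\sigma$, the vectors $\boldsymbol\sigma$, $\boldsymbol\mu$ and $\boldsymbol\mu\times\boldsymbol\sigma$, and the symmetric traceless tensor $\mu^{\{i}\sigma^{j\}}$. Scalars do not change the hadron spin, and we omit them. Rotational invariance, parity and $\mathbf q\cdot\boldsymbol\varepsilon=q_0\varepsilon_0$ leave

$$
\begin{aligned}
\mathcal V={}&\mathbf w\cdot\Big[\Big(G_\infty+\frac{\kappa}{m_h}\Big)\boldsymbol\sigma+\chi\,\boldsymbol\mu+i\chi'\,\boldsymbol\mu\times\boldsymbol\sigma\Big]\\
&+\mu^{\{i}\sigma^{j\}}\left[t_E(q^i\varepsilon^j+\varepsilon^iq^j)+t_C\,\varepsilon_0q^iq^j\right].
\end{aligned} \tag{11}
$$

The second line occurs only for vector mesons. It has rank two, so it contributes neither to the $0\leftrightarrow1$ meson transitions nor to $g_M$. The constants $\kappa$ and $\chi$ correspond to those of Refs. [11, 12].

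*Transition matrix elements.* Let $\boldsymbol\Sigma$ be twice the total heavy spin. Since $\boldsymbol\Sigma+\boldsymbol\sigma=2\mathbf J$, and $\mathbf J$ does not connect different spins,

$$
\langle J'|\boldsymbol\Sigma|J\rangle=-\langle J'|\boldsymbol\sigma|J\rangle\qquad(J'\ne J). \tag{12}
$$

This holds for heavy spin 1/2 and heavy spin 1 alike. For the cross product, the Pauli algebra gives

$$
i\,\boldsymbol\Sigma\times\boldsymbol\sigma=-\tfrac12\,[\boldsymbol\Sigma\cdot\boldsymbol\sigma,\boldsymbol\sigma]. \tag{13}
$$

The eigenvalues of $\boldsymbol\Sigma\cdot\boldsymbol\sigma$ are $1,-3$ for $H^*,H$ and $2,-4$ for $B^*,B$. Hence the operator (13) acts as $-2\boldsymbol\sigma$ in $H\to H^*$, as $+2\boldsymbol\sigma$ in $H^*\to H$, and as $-3\boldsymbol\sigma$ in $B\to B^*$.

Let $G_Q$ refer to $H_i\to H_f^*$ and $\tilde G_Q$ to $H_i^*\to H_f$. For two identical heavy quarks, $m_h=2m_Q$ and $\boldsymbol\mu=C_Q\boldsymbol\Sigma/2m_Q$. Eqs. (11)–(13) give

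$$
\begin{aligned}
G_Q&=G_\infty+\frac{\kappa-C_Q(\chi+2\chi')}{m_Q},\\
\tilde G_Q&=G_\infty+\frac{\kappa-C_Q(\chi-2\chi')}{m_Q},\\
G_{QQ}&=G_\infty+\frac{\kappa-C_Q(\chi+3\chi')}{2m_Q}.
\end{aligned} \tag{14}
$$

The constants $\kappa$ and $\chi$ appear only as $\kappa-C_Q\chi$. Eliminating this combination and $\chi'$, we obtain, through first order,

$$
\boxed{\,G_{QQ}=\frac12\,G_\infty+\frac58\,G_Q-\frac18\,\tilde G_Q\,} \tag{15}
$$

No expansion in light-quark masses has been made. For $\Omega_{QQ}^*\Xi_{QQ}K$, the coupling $G_Q$ is that of $H_s^*HK$ and $\tilde G_Q$ is that of $H^*H_sK$. The same assignment holds for $K^*$.

*Unequal heavy quarks.* Between states of heavy spin 1, both $\boldsymbol\sigma_b$ and $\boldsymbol\sigma_c$ act as $\boldsymbol\Sigma/2$. The magnetic term for $bc$ is therefore the mean of those for $bb$ and $cc$. The kinetic terms differ by

$$
\frac1{4m_b}+\frac1{4m_c}-\frac1{m_b+m_c}=\frac{(m_b-m_c)^2}{4m_bm_c(m_b+m_c)},
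$$

so that

$$
G_{bc}=\frac12(G_{bb}+G_{cc})-\frac{(m_b-m_c)^2}{4m_bm_c(m_b+m_c)}\,\kappa . \tag{16}
$$

The constant $\kappa$ is also a meson quantity. Within the $H^*$ multiplet, $\boldsymbol\sigma$ and $\boldsymbol\sigma_Q$ coincide and the operator (13) vanishes. The dipole $H^*H^*$ coupling is thus $G_Q^*=G_\infty+(\kappa+C_Q\chi)/m_Q$, and

$$
\frac{\kappa}{m_Q}=\frac14\big(G_Q+\tilde G_Q+2G_Q^*\big)-G_\infty . \tag{17}
$$

There is a second spin-1/2 $bc$ state, with heavy spin 0. It couples to $B^*$ only through $\boldsymbol\mu$, that is, at order $1/m_Q$. The two physical spin-1/2 states are orthogonal mixtures. Whatever the mixing angle, the squares of their reduced couplings to $B^*$ add up to $G_{bc}^2$ through first order.

*Quadrupole couplings.* We have $\Sigma_z\sigma_z=2J_z\sigma_z-1$ along any axis $z$. The transition block of $\Sigma^{\{i}\sigma^{j\}}$ is therefore $(2/\sqrt3)\,S^{\{i}\hat\sigma^{j\}}$, and comparison with Eq. (4) gives

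$$
g_{E,C}=\frac{t_{E,C}}{2\sqrt3}\Big(\frac{C_Q}{m_Q}+\frac{C_{Q'}}{m_{Q'}}\Big). \tag{18}
$$

By Eq. (11), $C_Qt_{E,C}/m_Q$ are the quadrupole couplings of the $H^*H^*V$ vertex. Eqs. (15)–(18) thus express the whole baryon vertex through meson vertices.

*The $\pi$ and $\rho$ vertices.* By isospin we may use the neutral sources, which are Hermitian. Now $q_0=O(1/m_Q)$, so $\zeta=1$ and $\mathbf q^2=-q^2$ through first order. Eq. (9) is the Fourier transform of a Hermitian operator that transforms under time reversal as the source does.

In coordinate space, a vector operator $\mathbf X$ from Eq. (11) enters the pseudoscalar density as $\nabla\cdot(\mathbf XF)$ and the spatial current as $\nabla\times(\mathbf XF)$. The $t_E$ term enters the spatial current as $\nabla^j(\mu^{\{i}\sigma^{j\}}F)$. Hermiticity makes each radial profile $F$ real.

The pseudoscalar density and the spatial current are odd under time reversal. So are $\boldsymbol\sigma$ and $\boldsymbol\mu$, but their products are even. It follows that $\chi'=t_E=0$. The $t_C$ term survives, because it belongs to the charge density. Hence $\tilde G_Q=G_Q$, and Eq. (15) reduces to

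$$
\boxed{\,G_{QQ}=\frac12\,(G_\infty+G_Q)\,} \tag{19}
$$

Moreover, $g_E=O(1/m_Q^2)$ and $g_C=O(1/m_Q)$. Inverting Eq. (5), we find for the $\rho$

$$
g_1=\frac{2}{\sqrt3}\,G_{QQ'},\qquad g_2=\frac{g_1}{\bar M}+2g_C=O\Big(\frac1{m_Q}\Big),\qquad g_3=O\Big(\frac1{m_Q}\Big). \tag{20}
$$

*A relation for a diquark of any size.* For identical heavy quarks, one relation does not need the multipole expansion. Include in $H_0$ all interactions that commute with $\boldsymbol\Sigma$, and assume only that its ground multiplet is heavy spin 1 coupled to angular momentum 1/2. At order $1/m_Q$ the perturbation is linear in the heavy spins.

The Wigner–Eckart theorem and the time-reversal argument then give the pion vertex the form $\mathbf w\cdot(a\,\boldsymbol\sigma+a'\,\boldsymbol\Sigma)$. In the states of maximal spin projection, $a\sigma_z+a'\Sigma_z$ equals $a+2a'$ for $B^*$ and $(4a'-a)/3$ for $B$. By Eq. (12), the transition coupling is $a-a'$.

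The Goldberger–Treiman relation identifies the two diagonal elements with $g_A^*/f_\pi$ and $g_A/f_\pi$, where $g_A^*$ and $g_A$ are the isovector axial charges of $\Xi_{QQ}^*$ and $\Xi_{QQ}$. For a charged pion and $f_\pi\simeq130$ MeV, therefore,

$$
g=\frac{g_A^*-3g_A}{\sqrt3\,f_\pi}+O\big(1/m_Q^2,\ m_\pi^2\big). \tag{21}
$$

## III. NUMERICAL ANALYSIS

Our inputs are listed in Table I. For the pion we write $G=\hat g/f_\pi$. The lattice calculation [14] gives $\hat g_\infty=0.492(29)$ in the chiral limit and $0.531(5)$ at $m_\pi=270$ MeV. At the physical pion mass we adopt $0.50(4)$, which covers both. The $\rho$ inputs come from meson LCSR that include the $O(\alpha_s)$ correction at leading twist [16].

**Table I.** Input parameters.

| Parameter | Value | Parameter | Value |
|---|---|---|---|
| $m_c,\ m_b$ [3] | 1.4, 4.7 GeV | $f_\pi$ | 0.1304 GeV |
| $\hat g_\infty$ [14] | $0.50(4)$ | $g_{D^*D\rho}$ [16] | $3.80^{+0.59}_{-0.45}\ \mathrm{GeV}^{-1}$ |
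| $\hat g_{D^*D\pi}$ [15] | $0.570(6)$ | $g_{B^*B\rho}$ [16] | $3.89^{+0.52}_{-0.48}\ \mathrm{GeV}^{-1}$ |

If we neglect the difference between $C_b$ and $C_c$, Eqs. (14), (16) and (19) combine into

$$
G_{QQ'}=G_\infty+\xi\,(G_c-G_\infty),\qquad \xi=\frac{m_c}{m_Q+m_{Q'}}, \tag{22}
$$

with $\xi=0.50,\ 0.23,\ 0.15$ for $cc,\ bc,\ bb$. For $bc$ there is an additional term $-0.095\,C_c\chi/m_c$, which we assign to the error. For the $\rho$ we use $G_\infty=(m_bG_b-m_cG_c)/(m_b-m_c)$. This gives $G_{cc}=0.29\,G_c+0.71\,G_b$, an interpolation between the $D$ and $B$ couplings.

We estimate the omitted terms by power counting with $\Lambda=0.5$ GeV. These are estimates and not bounds. The three numbers in each item refer to $cc$, $bc$ and $bb$.

1. The diquark size contributes $\Lambda^2R^2/6$, where $R^2=\langle r^2\rangle(m_Q^2+m_{Q'}^2)/2m_h^2$ is the mean square radius of its color charge. For assumed separations of 0.5, 0.4 and 0.3 fm, this is 6.7%, 5.5% and 2.4%.
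2. Second-order terms contribute $\xi(1-\xi)(\Lambda/m_c)^2$, which is 3.2%, 2.3% and 1.6%.
3. The terms dropped in Eq. (22) contribute 0, 3.4% and 0.8%, if $|C_c\chi|\lesssim\Lambda G_\infty$ and $C_b/C_c$ is within 15% of unity.

The $O(\alpha_s^2/m_Q)$ terms are below 1%. Adding in quadrature gives the second errors in Table II.

**Table II.** Couplings to charged mesons in $\mathrm{GeV}^{-1}$. Neutral-meson couplings are smaller by $\sqrt2$. The first error comes from the inputs; for the $\rho$ we take the larger of the correlated and uncorrelated errors. The second is the truncation estimate.

| Vertex | $g$ ($\pi$), this work | $g$, Ref. [3] | $g_1$ ($\rho$), this work | $g_1$, Ref. [3] |
|---|---|---|---|---|
| $\Xi_{cc}^*\Xi_{cc}$ | $4.74\pm0.18\pm0.35$ | $0.39\pm0.02$ | $2.23\pm0.31\pm0.17$ | $1.27\pm0.22$ |
| $\Xi_{bc}^*\Xi_{bc}$ | $4.57\pm0.27\pm0.32$ | $0.30\pm0.02$ | $2.25\pm0.33\pm0.16$ | $1.08\pm0.16$ |
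| $\Xi_{bb}^*\Xi_{bb}$ | $4.52\pm0.30\pm0.14$ | $0.22\pm0.03$ | $2.26\pm0.37\pm0.07$ | $0.78\pm0.18$ |

The pion couplings have a total uncertainty below 10% and involve no sum-rule input. They exceed the values of Ref. [3] by a factor of at least eight, even if those refer to the $\pi^0$. The first-order correction is only 7% for $cc$ and 2% for $bb$, so it cannot account for this difference. We have not traced its origin.

Eq. (20) gives an independent test. For the values of Ref. [3], the ratio $m_\rho^2g_3/(4\bar Mg_1)$ is 0.27, 0.29 and 0.29 for $cc$, $bc$ and $bb$. It should instead fall as $1/m_Q^2$.

The largest error in the $cc$ pion coupling comes from the diquark size, and Eq. (21) is free of it. Together with Table II, it predicts

$$
g_A(\Xi_{cc}^*)-3\,g_A(\Xi_{cc})=1.07\pm0.09 . \tag{23}
$$

This can be tested with diagonal lattice matrix elements of the kind computed in Ref. [17].

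The remaining numerical results are less precise than the relations behind them.

- The $\rho$ values inherit the systematic error of the meson sum rules. Extrapolations of $B\to\rho$ form factors give $g_{B^*B\rho}=6$ to $8.5\ \mathrm{GeV}^{-1}$ [16], which would raise $g_1$ roughly in proportion.
- We give no numbers for $g_2$ and $g_3$. The first needs the quadrupole $H^*H^*\rho$ coupling, and the second needs the amplitude at second order.
- We have not evaluated Eq. (15) with flavor-breaking inputs; for $K^*$ these have been computed in Ref. [18]. Flavor SU(3), with $f_\pi\to f_K$, gives $g\simeq4.0,\ 3.8,\ 3.8\ \mathrm{GeV}^{-1}$ for the three $\Omega^*\Xi K$ vertices and $g_1(K^*)\simeq g_1(\rho)$, with an expected error of about 25%.

## IV. CONCLUSION

We have obtained the complete first-order correction to the spin-3/2–spin-1/2 vertices of doubly heavy baryons with $\pi$, $K$, $\rho$ and $K^*$. It contains no hadronic parameter beyond those of the heavy mesons. For identical heavy quarks, the correction to the $\pi$ and magnetic $\rho$ couplings is half of the meson correction, and Eqs. (15) and (16) extend this to strange mesons and to $bc$ baryons.

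The pion couplings follow with an estimated accuracy of better than 10%, and they are much larger than the earlier LCSR values. Any improvement in the heavy-meson couplings now carries over directly to the baryons.

## APPENDIX A: CHECK WITH THE ONE-PION LOOP

The derivation of Eq. (19) applies equally to the isovector axial current at zero momentum. Its nonanalytic terms must therefore obey the relation, and we verify this without using Eq. (12).

The pion interaction is $(\hat g/2F)\,\tau^a\boldsymbol\sigma\cdot\nabla\pi^a$, with $F=f_\pi/\sqrt2$. Label the upper and lower members of a hyperfine doublet by $\pm$. Denote their splitting by $\Delta$ and set $N_\pm=J_\pm(J_\pm+1)$.

Write $\boldsymbol\sigma=\mathbf D+\mathbf T+\mathbf T^\dagger$, where $\mathbf T$ raises the spin and $\mathbf D=x_\pm\mathbf J$ is diagonal. For mesons $(x_+,x_-)=(1,0)$, and for baryons $(x_+,x_-)=(\frac23,-\frac23)$.

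The transition block of $\sigma^k\sigma^i\sigma^k$ is a sum of four multiples of $T^i$, which we label by the two outer operators. From $[J^i,T^j]=i\epsilon^{ijk}T^k$ one finds

$$
c_{DD}=\tfrac12x_+x_-(N_++N_--2),\qquad c_{DT}=-\tfrac12x_+^2(N_+-N_-+2),
$$

$$
c_{TD}=\tfrac12x_-^2(N_+-N_--2).
$$

The identity $\sigma^k\sigma^i\sigma^k=-\sigma^i$ fixes $c_{TT}=-1-c_{DD}-c_{DT}-c_{TD}$. With $n_\pm=x_\pm^2N_\pm$, the values are:

| | $c_{DD}$ | $c_{DT}$ | $c_{TD}$ | $c_{TT}$ | $n_+$ | $n_-$ |
|---|---|---|---|---|---|---|
| Meson | $0$ | $-2$ | $0$ | $1$ | $2$ | $0$ |
| Baryon | $-5/9$ | $-10/9$ | $2/9$ | $4/9$ | $5/3$ | $1/3$ |

The vertex graph has isospin factor $-1$ and the self-energy graphs have isospin factor 3. The tadpole does not depend on the heavy spin or mass, and we omit it. With $\omega^2=k^2+m_\pi^2$, time-ordered perturbation theory gives

$$
\frac{\delta G}{G}=-\frac{\hat g^2}{12F^2}\int\frac{d^3k\;k^2}{(2\pi)^3\,2\omega}\,\mathcal F, \tag{A1}
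$$

$$
\begin{aligned}
\mathcal F={}&\frac{c_{DD}}{\omega^2}+\frac{c_{DT}}{\omega(\omega+\Delta)}+\frac{c_{TD}}{\omega(\omega-\Delta)}+\frac{c_{TT}}{\omega^2-\Delta^2}\\
&+\frac32\left[\frac{n_++n_-}{\omega^2}+\frac{3-n_+}{(\omega-\Delta)^2}+\frac{3-n_-}{(\omega+\Delta)^2}\right].
\end{aligned} \tag{A2}
$$

Expanding in the splitting and using $\Delta_B=\frac34\Delta_H$, we get

$$
\mathcal F_H=\frac8{\omega^2}-\frac{4\Delta_H}{\omega^3}+\frac{17\Delta_H^2}{\omega^4}+\dots,\qquad
\mathcal F_B=\frac8{\omega^2}-\frac{2\Delta_H}{\omega^3}+\frac{79\Delta_H^2}{8\,\omega^4}+\dots \tag{A3}
$$

The first term reproduces the known logarithm $-2\hat g^2\,m_\pi^2\ln m_\pi^2/(4\pi F)^2$ of the static coupling [14]. The linear term for the baryon is half of that for the meson, as Eq. (19) requires.

The quadratic terms differ from this ratio by $\frac{79}{8}-\frac{17}{2}=\frac{11}{8}$. The remainder of Eq. (19) therefore contains

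$$
\frac{G_{QQ}-\frac12(G_\infty+G_Q)}{G_\infty}\supset-\frac{11}{48}\,\frac{\hat g^2\Delta_H^2}{(4\pi F)^2}\,\ln\frac{\Lambda_\chi^2}{m_\pi^2}. \tag{A4}
$$

The relation is thus broken at second order. For $\Delta_H=0.14$ GeV and $\Lambda_\chi=1$ GeV this term is $-0.3\%$, well within the estimate of Sec. III.
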